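# A short proof of the heat trace formula on metric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostrykin, Potthoff and Schrader proved a Selberg-type formula for the heat trace on a finite metric graph, compact or not, whose vertex scattering matrix $S$ does not depend on the energy. We give a short, self-contained proof. The resolvent differs from the free resolvent by an operator of finite rank, whose trace is read off from a Gram matrix. The combinatorial core of the original proof is replaced by the identity $\operatorname{tr}[(S-T)^{-1}(S^2-T^2)]=\operatorname{tr}(S+T)$.

## 1. The theorem

**The graph.** Let $\Gamma$ be a finite metric graph with vertex set $V$ and no isolated vertices. Its internal edges $j\in\mathcal I$ are intervals $[0,a_j]$, and its external edges $e\in\mathcal E$ are half-lines. Either set may be empty. Loops and multiple edges are allowed. Put $L=\sum_{j\in\mathcal I}a_j$.

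An external edge has one *end*. An internal edge has two, even if it is a loop. For an end $\alpha$, let $x_\alpha$ be the arclength along its edge, measured from $\alpha$. If the edge is internal, let $a_\alpha$ be its length and $\bar\alpha$ its other end, so that $x_\alpha+x_{\bar\alpha}=a_\alpha$. All vectors and matrices below are indexed by the ends.

**The operator.** For a function $\psi$ of class $H^2$ on each edge, let $\underline\psi$ and $\underline\psi'$ be the vectors of values of $\psi$ and $d\psi/dx_\alpha$ at $x_\alpha=0$. Let $S=S^*=S^{-1}$ be a matrix with $S_{\alpha\beta}=0$ unless $\alpha$ and $\beta$ lie at the same vertex. The Laplacian $\Delta$ is $d^2/dx^2$ in $L^2(\Gamma)$ with the vertex conditions

$$
S\underline\psi=\underline\psi,\qquad S\underline\psi'=-\underline\psi'. \tag{1}
$$

The hypothesis in [KPS] is stated in four equivalent forms. The Appendix checks that each of them gives (1).

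Let $\Delta_+$ and $\Delta_-$ be the Neumann and Dirichlet Laplacians on the disjoint union of the external edges. Let $J$ be the inclusion of the $L^2$ space of this union into $L^2(\Gamma)$.

**Cycles.** Regard an internal end $\alpha$ as the directed edge from $\alpha$ to $\bar\alpha$. A *periodic walk* is a sequence $w=(\alpha_1,\dots,\alpha_n)$ of internal ends, $n\ge1$, such that $\bar\alpha_j$ and $\alpha_{j+1}$ lie at the same vertex for all $j$ modulo $n$. Its length and weight are

$$
|w|=\sum_{j=1}^n a_{\alpha_j},\qquad W(w)=\prod_{j=1}^n S_{\alpha_{j+1}\bar\alpha_j}.
$$

A *cycle* is a periodic walk up to cyclic rotation. It is *primitive* if it is not a repetition of a shorter one. Let $\mathcal P$ be the set of primitive cycles. Finally, put

$$
g_t(s)=(4\pi t)^{-1/2}e^{-s^2/4t}.
$$

**Theorem** ([KPS, Theorem 4.1]). *For every $t>0$, the operator $e^{t\Delta}-Je^{t\Delta_\pm}J^*$ is of trace class, and*

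$$
\operatorname{tr}\bigl(e^{t\Delta}-Je^{t\Delta_\pm}J^*\bigr)
=\frac{L}{2\sqrt{\pi t}}+\frac{\operatorname{tr}S\mp|\mathcal E|}{4}
+\sum_{\gamma\in\mathcal P}\sum_{p\ge1}|\gamma|\,W(\gamma)^p\,g_t(p|\gamma|). \tag{2}
$$

*The series converges absolutely.*

*In particular, consider a magnetic perturbation of the standard conditions: for ends $\alpha,\beta$ at a vertex $v$,*

$$
S_{\alpha\beta}=e^{-i\varphi_\alpha}\Bigl(\frac{2}{\deg v}-\delta_{\alpha\beta}\Bigr)e^{i\varphi_\beta},\qquad \varphi_\alpha\in\mathbb R. \tag{3}
$$

*Then the constant term in (2) is $(|V|-|\mathcal I|-|\mathcal E|)/2$ for $\Delta_+$ and $(|V|-|\mathcal I|)/2$ for $\Delta_-$. Moreover $W(\gamma)=W_{\rm st}(\gamma)e^{i\Phi(\gamma)}$, where $W_{\rm st}$ is the weight for $\varphi=0$ and $\Phi(\gamma)=\sum_j(\varphi_{\bar\alpha_j}-\varphi_{\alpha_{j+1}})$ is the magnetic flux.*

## 2. Earlier proofs, and what is new

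The proofs known to me follow three routes.

1. **Sums over walks.** Roth [R] proved the formula for compact graphs with standard conditions. Kostrykin, Potthoff and Schrader [KPS] extended his method to prove the theorem above for graphs without loops. They expand the heat kernel over all walks and integrate along the diagonal. The main difficulty is the *bounce walks*, which return to their starting point with the direction reversed. These are split into two types, and each type is summed by an induction involving error functions. For compact graphs, Berkolaiko, Harrison and Wilson [BHW] organize the cancellation as one inductive reduction; see also [FKW].

2. **The secular determinant.** Kottos and Smilansky [KoS], Kurasov and Nowaczyk [KN], and Bolte and Endres [BE] obtain trace formulas by counting the zeros of a finite determinant. One must match the orders of the zeros with the multiplicities of the eigenvalues, and treat the eigenvalue $0$ separately, since there the two can differ [FKW]. The method handles all self-adjoint conditions and general test functions [BE]. These proofs rely on discrete spectrum, however, and do not give the noncompact case of (2).

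3. **The spectral determinant.** For compact graphs, Akkermans et al. [ACDMT] compute the spectral determinant, transform it into a determinant indexed by directed edges, and expand it to recover Roth's formula. Desbois [D] extends the determinant formula to more general conditions.

**What is new is the proof, specifically Step 2 below.** We take the trace before expanding anything in walks. The Gram matrix (6) then exhibits the whole bounce contribution as the trace of $(S-T)^{-1}(S^2-T^2)$, which is evaluated in one line, (7). To my knowledge this argument has not appeared before.

The proof needs no classification of walks, induction, determinant, eigenvalue count or analysis of zero modes. It also needs no theorem expressing a trace as the integral of a kernel over the diagonal. Compact and noncompact graphs are treated together, loops need no special care, and the trace class property is proved along the way.

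The other ingredients are known. The resolvent formula of Step 1 is due to Kostrykin and Schrader [KS] (see also [LGT]), and we reprove it. Regularized resolvent traces on noncompact graphs were used in [DP] for resonances and in [BER] for heat asymptotics. The expansion of matrix traces in cycles is standard [KoS]. The relation $S^2=1$ also drives the cancellations in [KPS] and [BHW].

No result from these papers is assumed. We use only the spectral theorem, the resolvent and heat kernel of the real line, and basic facts about trace class operators.

## 3. Proof of the theorem

Fix $\sigma>0$ so large that

$$
q:=\sum_{\alpha\ \text{internal}}e^{-\sigma a_\alpha}<1,
$$

and let $z$ range over the line $\operatorname{Re}z=\sigma$. We use the following notation.

- $u_\alpha$ is the function equal to $e^{-zx_\alpha}$ on the edge of $\alpha$ and to $0$ on the other edges.
- $T$ and $D$ are the matrices with $T_{\bar\alpha\alpha}=e^{-za_\alpha}$ and $D_{\alpha\alpha}=a_\alpha$ for internal $\alpha$, and all other entries zero.
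- $F_z$ and $P_t$ are the operators in $L^2(\Gamma)$ that act on each edge separately, with kernels $e^{-z|x-y|}$ and $g_t(x-y)$. On each edge they are the compressions of $2z(z^2-\Delta_{\mathbb R})^{-1}$ and $e^{t\Delta_{\mathbb R}}$, where $\Delta_{\mathbb R}$ is the Laplacian of the line.

Since $S$ is unitary and $\|T\|\le q$, the matrix

$$
X=(S-T)^{-1}
$$

exists and satisfies $\|X\|\le(1-q)^{-1}$.

### Step 1. The resolvent

We claim that

$$
2z(z^2-\Delta)^{-1}=F_z+Q_z,\qquad\text{where}\quad Q_zf=\sum_{\alpha,\beta}u_\alpha X_{\alpha\beta}\int_\Gamma u_\beta f. \tag{4}
$$

Given $f\in L^2(\Gamma)$, put $b_\beta=\int u_\beta f$, $c=Xb$ and $\psi=F_zf+\sum_\alpha c_\alpha u_\alpha$. On each edge, $\psi$ is of class $H^2$ and $z^2\psi-\psi''=2zf$.

At the end $\alpha$, the function $F_zf$ has value $b_\alpha$ and derivative $zb_\alpha$. On an internal edge, $u_{\bar\alpha}=e^{-za_\alpha}e^{zx_\alpha}$. Since $b+Tc=Sc$, we get

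$$
\underline\psi=b+Tc+c=(S+1)c,\qquad
\underline\psi'=z(b+Tc-c)=z(S-1)c.
$$

As $S^2=1$, these vectors satisfy (1). Hence $(z^2-\Delta)\psi=2zf$.

The two eigenspaces of $S$ are orthogonal, so integration by parts gives $\langle\chi,-\Delta\psi\rangle=\langle\chi',\psi'\rangle$ for all $\chi,\psi$ in the domain. Thus $-\Delta$ is symmetric and nonnegative. It is self-adjoint because $\sigma^2-\Delta$ is onto. Therefore $z^2-\Delta$ is invertible, and (4) follows.

### Step 2. The trace of $Q_z$

We show that

$$
\operatorname{tr}Q_z=\frac{\operatorname{tr}S}{2z}+\sum_{\gamma\in\mathcal P}\sum_{p\ge1}|\gamma|\,W(\gamma)^p\,e^{-zp|\gamma|}. \tag{5}
$$

The operator $Q_z$ is a finite sum of rank-one operators, so $\operatorname{tr}Q_z=\operatorname{tr}(XG)$ with $G_{\alpha\beta}=\int u_\alpha u_\beta$. For external $\alpha$ we have $G_{\alpha\alpha}=1/(2z)$. For internal $\alpha$,

$$
G_{\alpha\alpha}=\frac{1-e^{-2za_\alpha}}{2z},\qquad G_{\bar\alpha\alpha}=a_\alpha e^{-za_\alpha}.
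$$

All other entries vanish. In matrix form,

$$
G=\frac{1-T^2}{2z}+TD. \tag{6}
$$

For the first term, write $1-T^2=S^2-T^2=(S-T)S+T(S-T)$. Since $T$ has zero diagonal,

$$
\operatorname{tr}\bigl[X(1-T^2)\bigr]=\operatorname{tr}S+\operatorname{tr}(XTX^{-1})=\operatorname{tr}S. \tag{7}
$$

For the second term, use $XT=(1-ST)^{-1}ST=\sum_{n\ge1}(ST)^n$. The entry $(ST)_{\beta\alpha}$ equals $S_{\beta\bar\alpha}e^{-za_\alpha}$ if $\alpha$ is internal, and $0$ otherwise. Multiplying out,

$$
\operatorname{tr}(XTD)=\sum_{n\ge1}\ \sum_{w=(\alpha_1,\dots,\alpha_n)}a_{\alpha_1}W(w)\,e^{-z|w|},
$$

where $w$ runs over periodic walks. Since $|W(w)|\le1$, the absolute values of the terms with a given $n$ sum to at most $Lq^n$. So the series converges absolutely and uniformly in $z$.

Every periodic walk is the $p$-fold repetition of a primitive one in exactly one way. The rotations of a primitive walk are distinct, and the lengths of their first edges add up to the length of the walk. Grouping the terms accordingly gives (5).

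### Step 3. From the resolvent to the semigroup

For a bounded continuous function $h$ on the line $\operatorname{Re}z=\sigma$, with values in a Banach space, put

$$
\Lambda[h]=\frac1{2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}e^{tz^2}h(z)\,dz.
$$

The integral converges in norm, because $|e^{tz^2}|=e^{t\sigma^2-t(\operatorname{Im}z)^2}$. For real $s$ and $k$,

$$
\Lambda[e^{-zs}]=g_t(s),\qquad
\Lambda\Bigl[\frac{2z}{z^2+k^2}\Bigr]=e^{-tk^2},\qquad
\Lambda\Bigl[\frac1{2z}\Bigr]=\frac14. \tag{8}
$$

The first identity is a Gaussian integral. The second follows from the first by Fubini's theorem, since

$$
\frac{2z}{z^2+k^2}=\int_{\mathbb R}e^{-z|s|}e^{iks}\,ds.
$$

This formula also bounds $|2z/(z^2+k^2)|$ by $2/\sigma$. The third identity is the case $k=0$ of the second.

By (8) and the spectral theorem, $\Lambda[2z(z^2-\Delta)^{-1}]=e^{t\Delta}$. The same holds for $\Delta_{\mathbb R}$, and compressing to the edges gives $\Lambda[F_z]=P_t$. Thus (4) yields

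$$
e^{t\Delta}-P_t=\Lambda[Q_z].
$$

The matrix $X$ and the vectors $u_\alpha\in L^2(\Gamma)$ are bounded continuous functions of $z$; note that $\|u_\alpha\|^2\le1/(2\sigma)$. Hence $Q_z$ is bounded and continuous in trace norm. It follows that $\Lambda[Q_z]$ is of trace class, with trace $\Lambda[\operatorname{tr}Q_z]$. Applying $\Lambda$ to (5) term by term gives the absolutely convergent formula

$$
\operatorname{tr}(e^{t\Delta}-P_t)=\frac{\operatorname{tr}S}{4}+\sum_{\gamma\in\mathcal P}\sum_{p\ge1}|\gamma|\,W(\gamma)^p\,g_t(p|\gamma|). \tag{9}
$$

### Step 4. Conclusion

Split $P_t=P_t^{\mathcal E}\oplus P_t^{\mathcal I}$ into its external and internal parts. Then

$$
P_t-Je^{t\Delta_\pm}J^*=(P_t^{\mathcal E}-e^{t\Delta_\pm})\oplus P_t^{\mathcal I}.
$$

Apply Step 3 to the graph formed by the half-lines alone, with $S=\pm1$. That graph has no cycles, so the first summand is of trace class with trace $\mp|\mathcal E|/4$.

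On an internal edge $[0,a]$ we have $P_t=C^*C$, where $C:L^2(0,a)\to L^2(\mathbb R)$ has kernel $g_{t/2}(x-y)$. The squared Hilbert–Schmidt norm of $C$ is $a\int_{\mathbb R} g_{t/2}^2=a\,g_t(0)$. So the second summand is of trace class with trace $L/(2\sqrt{\pi t})$. Adding these two traces to (9) proves (2).

In the magnetic case (3),

$$
\operatorname{tr}S=\sum_{v\in V}(2-\deg v)=2|V|-2|\mathcal I|-|\mathcal E|,
$$

which gives the stated constant terms. Multiplying the entries (3) along a cycle gives $W(\gamma)=W_{\rm st}(\gamma)e^{i\Phi(\gamma)}$. ∎

## Appendix. The conventions of [KPS]

In [KPS] the vertex conditions are written $A\underline\psi+B\underline\psi'=0$, where $(A,B)$ has maximal rank and $AB^*=BA^*$. Locality means that $A$ and $B$ can be chosen block diagonal with respect to the vertices.

For real $k\ne0$ put $M_k=A+ikB$. The matrix $M_kM_k^*=AA^*+k^2BB^*$ is positive definite and even in $k$. So the scattering matrix $S(k)=-M_k^{-1}M_{-k}$ is unitary and block diagonal, and

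$$
S(-k)=S(k)^*,\qquad 1-S(k)=2M_k^{-1}A,\qquad 1+S(k)=2ikM_k^{-1}B.
$$

The hypothesis of [KPS, Theorem 4.1] is any one of the following:

- (i) $S(k)$ is independent of $k$;
- (ii) $S(k)$ is self-adjoint for some $k>0$;
- (iii) $S(k)=1-2\Pi$ for some $k>0$ and some orthogonal projection $\Pi$;
- (iv) $AB^*=0$.

Each implies (ii). For (iii) this is clear. Under (i), the rational function $S(k)$ is constant, so $S(k)=S(-k)=S(k)^*$. Under (iv), $S(k)^*-S(k)=(1-S(k))(1+S(k))^*=0$.

Thus $S=S(k)$ satisfies $S=S^*=S^{-1}$. Multiplied by $2ikM_k^{-1}$, the vertex conditions become

$$
ik(1-S)\underline\psi+(1+S)\underline\psi'=0.
$$

The two summands are orthogonal, so this is equivalent to (1).

Our periodic walks are the "properly closed walks" of [KPS], with the same weights and fluxes, and our $|\gamma|$ is their cycle length. Primitivity is worded there in terms of traversal counts. We use the usual notion, which is the one their proof requires: every cycle is a repetition of a unique primitive cycle.
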